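\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bf}}
\renewcommand{\@seccntformat}[1]{\csname the#1\endcsname.\ }
\makeatother

\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\cF{{\cal F}}
\def\cA{{\cal A}}
\def\cC{{\cal C}}
\def\R{\mathbb R}
\def\LL{\mathbb L}
\def\eps{\varepsilon}
\def\gap{\vspace{6pt}}
\def\Gap{\vspace{12pt}}

\begin{document}

\title{\bf The Gapeev-Shiryaev Conjecture\\ for Several Drifts and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\par \leftskip=2cm \rightskip=2cm \footnotesize

According to the Gapeev-Shiryaev conjecture, the optimal stopping boundaries in sequential testing and quickest detection problems for a diffusion process inherit the monotonicity of its signal-to-noise ratio. Ernst and Peskir \cite{EP} proved this in dimension one for two drifts, assuming pathwise uniqueness in the testing problem and analytic coefficients in the detection problem. We turn the implication into an equivalence, for any finite number of drifts and for measurable coefficients. (i) In sequential testing, the boundaries are monotone for all composite hypotheses and all costs if and only if the signal-to-noise ratio between any two mixtures of the drifts is monotone. (ii) In quickest detection with an unknown new drift, the boundaries are monotone for all priors and all costs if and only if the signal-to-noise ratio between the initial drift and any mixture of the new drifts is monotone. Both results hold in any dimension for stochastically monotone diffusions in which the change of drift in a coordinate depends only on that coordinate. Two counterexamples show that this last restriction cannot be dropped and that the condition in (ii) does not suffice for testing.

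\par}

\section{Introduction}

The Gapeev-Shiryaev (GS) conjecture goes back to \cite{GS-1} and \cite{GS-2}. It concerns a one-dimensional diffusion process with two possible drifts, and asserts that a monotone signal-to-noise ratio produces monotone optimal stopping boundaries, both when (i) one tests which drift is present and when (ii) one detects a change from the first drift to the second. Monotonicity is the usual starting point for a finer study of such boundaries (see \cite{Pe}). Ernst and Peskir proved the conjecture in setting (i) when a time-changed SDE is pathwise unique \cite[Theorem 2]{EP}, and in setting (ii) when the coefficients are analytic \cite[Theorem 6]{EP}. The aim of this paper is to find conditions on the signal-to-noise ratio that are \emph{necessary and sufficient} for monotone boundaries when there are \emph{several} possible drifts and the observed process may be \emph{multidimensional}. The coefficients are only required to be measurable. The two theorems of \cite{EP} are contained in the sufficiency statements for two drifts in dimension one.

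The testing problem is formulated in Section 2 and its characterisation is proved in Section 3 (Theorem 5). With several drifts there is a signal-to-noise ratio for each pair of their mixtures, and the criterion is that all these ratios be monotone. For sufficiency we differentiate a backward equation in the observed variable and read the sign of the source term from concavity. This idea is taken from the proof of \cite[Theorem 6]{EP}. It also appears in the study of American options under stochastic volatility (see \cite{LT}, and \cite{To} and \cite{AJO} for earlier results), and differentiated backward equations were used for stochastically monotone diffusions in \cite{HP}. We apply it to a transition operator instead of a free-boundary problem (Proposition 3), so that neither hypoellipticity nor smooth fit is needed. For necessity we recover the signal-to-noise ratio from the position of the boundaries when errors are cheap.

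The detection problem is formulated in Section 4 and its characterisation, which is our main result, is proved in Section 5 (Theorem 6). Here only the ratios between the initial drift and the mixtures of the new drifts matter. This is a much weaker requirement. In dimension one the testing criterion forces the individual signal-to-noise ratios to be proportional, whereas the detection criterion admits any collection of positive increasing functions. Concavity then no longer determines the sign of the source term. We replace it by the stronger property that minus the Hessian of the value function is completely positive, and we show that this property survives the operation of stopping. The duality between completely positive and copositive matrices was used to compare Gaussian vectors in \cite{AS}. For Brownian motion with an unknown constant new drift, monotonicity of the risk under a common rescaling of the drifts and comparisons with a known drift were obtained in \cite{EV}, and multidimensional Brownian problems were studied in \cite{EW}. Our proof gives monotonicity of the risk for every prior, delay penalty and horizon. The converse follows from a two-term expansion of the boundary for a large delay cost.

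Section 6 disproves two natural stronger statements. The detection criterion does not suffice for testing the initial drift against all the others (Example 8). The conjecture also fails for general planar diffusions, even when the process is stochastically monotone under both drifts (Example 9).

\section{Sequential testing: Problem formulation}

This section introduces the observed process, which is the same throughout the paper, and the testing problem. The words increasing and decreasing are always meant in the weak sense.

\gap

1.\ Let $\mu_0,\ldots,\mu_n : \R^d \to \R^d$ and $\sigma : \R^d \to \R^{d \times d}$ be Borel functions such that $\mu_i$, $\sigma$ and $\sigma^{-1}$ are locally bounded. We assume that for every $i$ and every $x \in \R^d$ the equation
\begin{equation} \label{sde}
dX_t = \mu_i(X_t)\,dt + \sigma(X_t)\,dB_t\,, \qquad X_0=x
\end{equation}
has a non-exploding weak solution whose law $\PP^i_x$ is unique. The solutions are then strong Markov. Uniqueness is automatic if $d \le 2$ or $\sigma$ is continuous (see \cite[Chapters 6, 7 and 10]{SV}). We write $\PP_x = \PP^0_x$, and stopping times refer to the natural filtration $(\cF_t)_{t\ge0}$ of $X$. When $d=1$, a process on an open interval is reduced to this setting by a smooth increasing change of variable.

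\gap

2.\ Set
\begin{equation} \label{coef}
a = \sigma\sigma^{\top}, \qquad \delta_i = \mu_i - \mu_0\,, \qquad \rho_i = \sigma^{-1}\delta_i\,, \qquad \Gamma_{il} = \rho_i \cdot \rho_l\,.
\end{equation}
Girsanov's theorem shows that the density of $\PP^i_x$ with respect to $\PP_x$ on $\cF_t$ is the martingale
\begin{equation} \label{lr}
L^i_t = \exp\Big( \int_0^t \rho_i(X_s)\cdot dB_s - \frac12 \int_0^t |\rho_i(X_s)|^2\,ds \Big)
\end{equation}
where $B$ drives $X$ under $\PP_x$. In particular $L^0=1$. The \emph{signal-to-noise ratio in the direction} $q \in \R^n$ is
\begin{equation} \label{snr}
\rho(q,x) = \Big| \sum_{i=1}^n q_i\,\rho_i(x) \Big|\,.
\end{equation}
If $p$ and $p'$ are probability vectors on $\{0,\ldots,n\}$ and $q_i=p_i-p_i'$, then \eqref{snr} is the signal-to-noise ratio between the mixtures $\sum p_i\mu_i$ and $\sum p_i'\mu_i$. Up to a positive factor, every $q\in\R^n$ arises in this way. The directions in $\R^n_+=[0,\infty)^n$ are those obtained when the second mixture is $\mu_0$.

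\gap

3.\ Suppose that $X$ has drift $\mu_\theta$, where the unobservable index $\theta$ has the prior law $\pi=(\pi_0,\ldots,\pi_n)$. Given a non-empty proper subset $J$ of $\{0,\ldots,n\}$, we test $H_0 : \theta \in J$ against $H_1 : \theta \notin J$. A test consists of a stopping time $\tau$ and an event $G \in \cF_\tau$ on which $H_0$ is rejected. For error costs $c_0,c_1>0$ the minimal risk is
\begin{equation} \label{test}
V(\pi,x) = \inf_{(\tau,G)} \Big[ \sum_{i=0}^n \pi_i\,\EE^i_x \tau + c_0 \sum_{i \in J} \pi_i\, \PP^i_x(G) + c_1 \sum_{i \notin J} \pi_i\, \PP^i_x(G^c) \Big]\,.
\end{equation}
Truncation shows that it is enough to use bounded $\tau$.

\gap

4.\ Let $M(\pi) = c_0\sum_{i\in J}\pi_i \wedge c_1 \sum_{i \notin J}\pi_i$ for $\pi\in\R^{n+1}_+$. Passing to the measure $\PP_x$ as in \cite{JP-2} and minimising over $G$, we get
\begin{equation} \label{testos}
V(\pi,x) = \inf_\tau R(\tau)\,, \qquad R(\tau) = \EE_x \Big[ \int_0^\tau \sum_{i=0}^n \pi_i L^i_t\,dt + M(\pi L_\tau) \Big]\,.
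\end{equation}
Here $\tau$ is bounded, and products of vectors such as $\pi L_\tau$ are taken coordinatewise. The priors for which immediate stopping at $x$ is optimal form the set
\begin{equation} \label{D}
D(x) = \{\, \pi \mid V(\pi,x) = M(\pi) \,\}\,.
\end{equation}
If $n=1$, the complement of $D(x)$ is given by $b_0(x) < \pi_1/\pi_0 < b_1(x)$, where $b_0$ and $b_1$ are the boundaries considered in \cite{EP}. In that case $D(x)$ shrinks as $x$ increases precisely when $b_0$ is decreasing and $b_1$ is increasing.

\section{Sequential testing: Proof of the GS equivalence}

In this section we determine when the sets \eqref{D} are monotone in $x$. Two auxiliary results are first proved in a form that also covers quickest detection.

\gap

1.\ Fix $1 \le m \le d$ and write $x \preceq y$ if $x_j \le y_j$ for all $j \le m$. Monotonicity in $x$ will refer to $\preceq$. Denoting components by superscripts, we say that \emph{hypothesis} (H) holds if:
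\begin{itemize}
\item[(H1)] $a,\mu_0,\ldots,\mu_n$ depend only on $x_1,\ldots,x_m$;
\item[(H2)] for $j,k \le m$, the entry $a^{jk}$ depends only on $(x_j,x_k)$, and $\mu_0^j$ is increasing in $x_k$ if $k \ne j$;
\item[(H3)] for $j \le m$ and all $i$, the component $\delta_i^j$ depends only on $x_j$.
\end{itemize}
\emph{Hypothesis} (H) \emph{always holds when} $d=1$. More generally, it holds with $m=1$ whenever the coefficients depend on the first coordinate alone. Condition (H1) is void when $m=d$. Condition (H2) is the classical criterion for stochastic monotonicity of $(X^1,\ldots,X^m)$ under $\PP_x$ (see \cite{HP} and \cite{CW}).

\Gap

\textbf{Definition 1.} \emph{Let $K$ be $\R^n$ or $\R^n_+$. The signal-to-noise ratio is called $K$-increasing if there is a Lebesgue null set such that $\rho(q,x) \le \rho(q,y)$ for all $q \in K$ and all $x \preceq y$ outside this set.}

\Gap

Replacing $X$ by $-X$ preserves (H). Every result below therefore has a counterpart for decreasing ratios, which we do not state separately.

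\Gap

\textbf{Remark 2 (Dimension one).} Let $d=1$ and let the coefficients be continuous. Then the ratio is $\R^n$-increasing if and only if all $\rho_i$ are constant multiples of a single function with increasing modulus. It is $\R^n_+$-increasing if and only if either this holds, or the $\rho_i$ have a common sign and increasing moduli.

These conditions are clearly sufficient. Conversely, if the ratio is $K$-increasing, then each $|\rho_i|$ is increasing, so $\rho_i$ does not change sign. Suppose that the $\rho_i$ do not all vanish, and that either $K=\R^n$ or two of them have opposite signs. For large $y$ the hyperplane orthogonal to $(\rho_i(y))_{1\le i \le n}$ then meets the interior of $K$. This forces $(\rho_i(x))_{1\le i\le n}$ to be orthogonal to the same hyperplane for all $x \le y$, which gives proportionality.

\Gap

2.\ Let $\cA_K$ be the set of symmetric $n\times n$ matrices $A$ with $q^{\top}\! A q \ge 0$ for all $q \in K$. These are the positive semidefinite matrices if $K=\R^n$ and the copositive matrices if $K=\R^n_+$. Let $\cC_K$ be the class of continuous functions $v$ on $\R^n_+ \times \R^d$ such that $|v(\varphi,x)| \le C(1+|\varphi|)$ for some $C$ and
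\begin{align}
\label{c1} &x \mapsto v(\varphi,x) \text{ is decreasing for every } \varphi; \\
\label{c2} &\textstyle\sum_{i,l} A_{il}\, v_{\varphi_i\varphi_l}(\,\cdot\,,x) \le 0 \text{ as a distribution on } (0,\infty)^n \text{ for all } A \in \cA_K \text{ and } x; \\
\label{c3} &v \text{ is increasing in each } \varphi_i \text{ if } K = \R^n_+.
\end{align}
For $K=\R^n$ condition \eqref{c2} means concavity in $\varphi$, so $\cC_{\R^n}$ is closed under finite minima. In both cases $\cC_K$ is a convex cone which contains every affine function of $\varphi$ with gradient in $K$. Moreover, \eqref{c1}--\eqref{c3} are preserved under pointwise limits with a common growth bound.

Averaging $v(\varphi+\eps\psi,x+\eps y)$ against a smooth probability density in $(\psi,y)$ with compact support in $(0,1)^{n+d}$ gives smooth members of $\cC_K$. They converge to $v$ as $\eps\downarrow0$, and each of their derivatives is bounded by a multiple of $1+|\varphi|$. We call them the mollifications of $v$.

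The link with optimal stopping is the implication
\begin{equation} \label{min}
v \in \cC_K \;\Longrightarrow\; v \wedge 0 \in \cC_K\,.
\end{equation}
Indeed, if $v$ is smooth and $f$ is smooth, increasing and concave on $\R$, then
\begin{equation}
\sum_{i,l} A_{il}\,(f\circ v)_{\varphi_i\varphi_l} = f'(v) \sum_{i,l} A_{il}\, v_{\varphi_i\varphi_l} + f''(v)\, (\nabla_{\!\varphi} v)^{\top}\! A\, \nabla_{\!\varphi} v \le 0
\end{equation}
for $A\in\cA_K$, because $\nabla_{\!\varphi} v \in K$. Letting $f(s)$ tend uniformly to $s\wedge0$ gives \eqref{min} for smooth $v$, and mollification gives the general case.

\gap

3.\ We will use the following form of Krylov's estimate (\cite[Theorem 2.2.4]{Kr} and Brownian scaling). Let $U\subset\R^d$ be an open ball of radius $s \le R$, and let $Y$ be an It\^o process started in $U$ with exit time $\tau_U$. Suppose that up to $\tau_U$ its drift, its diffusion matrix and the inverse of this matrix are bounded by $R$. Then for all Borel $g\ge0$ we have
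\begin{equation} \label{kry}
\EE \int_0^{\tau_U} g(Y_t)\,dt \le C(d,R)\, s\, \|g\|_{L^d(U)}\,.
\end{equation}

\Gap

\textbf{Proposition 3.} \emph{Suppose that {\rm (H)} holds and the signal-to-noise ratio is $K$-increasing. Then for every $t\ge0$ the operator}
\begin{equation} \label{Q}
Q_t v(\varphi,x) = \EE_x\, v(\varphi_1 L^1_t,\ldots,\varphi_n L^n_t,X_t)
\end{equation}
\emph{maps $\cC_K$ into itself.}

\Gap

\textbf{Proof.} 1.\ \emph{Dependence on $\varphi$}. The growth bound is preserved since $\EE_x L^i_t=1$. Multiplication by a vector $z\in(0,\infty)^n$ maps $K$ into itself, so
\begin{equation} \label{diag}
(A_{il}) \in \cA_K \;\Longrightarrow\; (z_i A_{il} z_l) \in \cA_K\,.
\end{equation}
Hence $\varphi\mapsto v(\varphi z,y)$ satisfies \eqref{c2} and \eqref{c3} for all such $z$ and all $y$. By Fubini's theorem so does $Q_tv$. Only positivity and integrability of $L_t$ were used here. It remains to prove \eqref{c1} and continuity.

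\gap

2.\ \emph{Regularisation}. The generator of $(\varphi L,X)$ under $\PP_x$ is
\begin{equation} \label{gen}
\LL = \frac12\sum_{j,k} a^{jk}\partial_j\partial_k + \sum_j \mu_0^j\,\partial_j + \sum_{i,j}\delta_i^j\,\varphi_i\,\partial_{\varphi_i}\partial_j + \frac12\sum_{i,l}\Gamma_{il}\,\varphi_i\varphi_l\,\partial_{\varphi_i}\partial_{\varphi_l}
\end{equation}
where $\partial_j=\partial/\partial x_j$. In the variables $(x,\log\varphi)$ its drift is $(\mu_0,-\frac12\,\mathrm{diag}\,\Gamma)$ and its diffusion matrix is the positive semidefinite matrix
\begin{equation}
\Sigma = \begin{pmatrix} a & \delta \\ \delta^{\top} & \Gamma \end{pmatrix}, \qquad \delta=(\delta_1,\ldots,\delta_n)\,.
\end{equation}
For $\nu\ge1$ let $\omega_\nu$ be a smooth probability density on $\R^d$ supported in $\{|x|\le1/\nu\}$. Let $\chi_\nu$ apply to each coordinate a smooth increasing function which is the identity on $[-\nu,\nu]$ and is constant near $\pm\infty$. Put
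\begin{equation}
\mu_0^\nu = (\mu_0*\omega_\nu)\circ\chi_\nu\,, \qquad \Sigma^\nu = (\Sigma*\omega_\nu)\circ\chi_\nu + \nu^{-1}\mathrm{Id}\,.
\end{equation}
These functions and all their derivatives are bounded, and $\Sigma^\nu$ is uniformly positive definite. Denote its blocks by $a^\nu,\delta^\nu,\Gamma^\nu$. All new coefficients depend only on $x_1,\ldots,x_m$, and (H2) and (H3) remain valid. Since $q^{\top}\Gamma q=\rho^2(q,\cdot\,)$, the function $q^{\top}\Gamma^\nu q$ is increasing for $q\in K$. This means that
\begin{equation} \label{dG}
\partial_j\Gamma^\nu \in \cA_K \quad\text{for } j\le m\,.
\end{equation}
Let $\LL^\nu$ be \eqref{gen} with the new coefficients. Write the corresponding diffusion as $(\varphi\, e^{\Lambda^\nu},X^\nu)$ with $\Lambda^\nu_0=0$, and let $Q^\nu_t$ be its transition operator.

\gap

3.\ \emph{Maximum principle}. We claim that $Q^\nu_t v$ is decreasing in $x$. We may replace $v$ by a mollification. We omit the index $\nu$ in this step and keep $t$ in a bounded interval.

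Solutions to SDEs with such coefficients depend smoothly on the initial point, and their derivatives have moments of all orders, uniformly in that point (see \cite[Chapter 4]{Ku}). Also, $\Lambda_t$ has uniformly bounded exponential moments of every order. Hence $u=Q_tv$ is smooth in $(x,\log\varphi)$, each derivative in these variables has a bound $Ce^{C|\log\varphi|}$, and $u_t=\LL u$. By (H1) and \eqref{c1}, $u$ does not depend on $x_k$ for $k>m$.

Set $w_j=\partial_ju$ for $j\le m$. Differentiating $u_t=\LL u$ and using (H2) and (H3), we obtain
\begin{equation} \label{sys}
\partial_t w_j = \LL_j w_j + \sum_{k\le m} (\partial_j\mu_0^k)\,w_k + \frac12\sum_{i,l}(\partial_j\Gamma_{il})\,\varphi_i\varphi_l\,u_{\varphi_i\varphi_l}
\end{equation}
where
\begin{equation}
\LL_j = \LL + \frac12(\partial_ja^{jj})\,\partial_j + \sum_{k\le m,\,k\ne j}(\partial_ja^{jk})\,\partial_k + \sum_i(\partial_j\delta_i^j)\,\varphi_i\,\partial_{\varphi_i}\,.
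\end{equation}
The last term in \eqref{sys} is non-positive by step 1, \eqref{diag} and \eqref{dG}. Furthermore, $w_j(0,\cdot\,)\le0$ and $\partial_j\mu_0^k\ge0$ for $k\ne j$.

The operator $\LL_j$ generates a diffusion $(\tilde\varPhi,\tilde X)$ whose coefficients in the variables $(x,\log\varphi)$ are bounded. The Feynman-Kac formula with the bounded potential $\partial_j\mu_0^j$ therefore gives
\begin{equation}
w_j(t,\varphi,x) \le C'\,\tilde\EE_{\varphi,x}\int_0^t\sum_{k\le m,\,k\ne j} w_k^+(t-s,\tilde\varPhi_s,\tilde X_s)\,ds\,,
\end{equation}
and we have $\tilde\EE_{\varphi,x}\, e^{C|\log\tilde\varPhi_s|}\le C'e^{C|\log\varphi|}$. Consequently the bounded function
\[
W(t)=\max_{j\le m}\,\sup_{\varphi,x}\,e^{-C|\log\varphi|}\,w_j^+(t,\varphi,x)
\]
satisfies $W(t)\le C''\int_0^tW(s)\,ds$. Gronwall's inequality yields $W=0$. This proves the claim for $\varphi\in(0,\infty)^n$, and hence for all $\varphi$ by continuity.

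\gap

4.\ \emph{Passage to the limit}. Let $X^\nu$ start at $x^\nu$, where $x^\nu\to x$. We show that $(X^\nu,\Lambda^\nu)$ converges in law to $(X,\log L)$ under $\PP_x$.

Fix $R>|x|+2$ and stop the processes when $X^\nu$ leaves $U=\{|y|<R\}$. On $U$ the coefficients and $(a^\nu)^{-1}$ are bounded uniformly in $\nu$. The stopped processes are therefore tight, and by \eqref{kry}
\begin{equation} \label{kry2}
\EE\int_0^t (g\,1_U)(X^\nu_s)\,ds \le C\,\|g\|_{L^d(U)}
\end{equation}
uniformly in $\nu$. Any limit law $\tilde\PP$ satisfies \eqref{kry2} for continuous $g\ge0$ with compact support in $U$, and hence for all Borel $g\ge0$.

The coefficients of $\LL^\nu$ converge to those of $\LL$ in $L^d(U)$, and the latter can be approximated in $L^d(U)$ by bounded continuous functions. Let $f$ be a smooth function of $(x,\log\varphi)$ with compact support in $U\times\R^n$. By \eqref{kry2}, replacing the coefficients in $\int_0^t\LL^\nu f\,ds$ by these continuous functions causes an arbitrarily small error in $L^1$ for all large $\nu$. The same holds for $\int_0^t\LL f\,ds$ under $\tilde\PP$. The martingale property thus passes to the limit, and $f(X_t,\Lambda_t)-\int_0^t\LL f(X_s,\Lambda_s)\,ds$ is a $\tilde\PP$-martingale.

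It follows that under $\tilde\PP$, until $|X|$ reaches $R-1$, the process $X$ solves \eqref{sde} with $i=0$. Uniqueness in law localises \cite[Section 10.1]{SV}, so $X$ has the law $\PP_x$ up to that time. On the same time interval $\Lambda^i-\log L^i$ is a continuous local martingale whose quadratic variation has density $\Gamma_{ii}-\delta_i^{\top}a^{-1}\delta_i=0$. Thus $\Lambda=\log L$ there. Since $X$ does not explode, letting $R\to\infty$ proves the asserted convergence.

The components of $e^{\Lambda_t^\nu}$ are positive, have mean one, and converge in law to variables with mean one. They are therefore uniformly integrable. We conclude that $Q^\nu_tv(\varphi^\nu,x^\nu)\to Q_tv(\varphi,x)$ whenever $(\varphi^\nu,x^\nu)\to(\varphi,x)$. This implies that $Q_tv$ is continuous, and by step 3 it is decreasing in $x$. \hfill$\square$

\Gap

4.\ For the converse implications we need to locate the boundaries, and for this all error terms must be small relative to $\EE_x\tau$. We call $x$ a \emph{Lebesgue point} if it is one for each of $\rho_1,\ldots,\rho_n$. Almost every $x$ has this property. For such $x$ and $0<r\le1$ set
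\begin{align}
&g(y)=\sum_{i=1}^n|\rho_i(y)-\rho_i(x)|\,, \qquad Z_t=(X_t-x,\log L^1_t,\ldots,\log L^n_t)\,, \\
&T_r=\inf\{\,t\ge0 \mid |Z_t|\ge r\,\}\,.
\end{align}
Then $T_r>0$, and $\EE_xT_r\le Cr^2$ by \eqref{kry}. From now on $C$ denotes constants that do not depend on $r$ or on the stopping time, and $C_r$ may depend on $r$. We write $\eta(r)$ for quantities that do not depend on the stopping time and tend to zero as $r\downarrow0$.

\Gap

\textbf{Lemma 4.} \emph{If $x$ is a Lebesgue point, then for all stopping times $\tau\le T_r$ and all $t\in(0,1]$ we have}
\begin{align}
\label{l1} &\PP_x(\tau=T_r)\le Cr^{-2}\,\EE_x\tau\,, \\
\label{l2} &\PP_x(\tau=T_r\le t)\le C_r\,t^8\,\EE_x\tau\,, \\
\label{l3} &\EE_x\int_0^\tau g(X_s)\,ds\le\eta(r)\,\EE_x\tau\,.
\end{align}

\gap

\textbf{Proof.} Up to $T_1$ the It\^o process $Z$ and its coefficients are bounded. It\^o's formula thus gives
\begin{equation} \label{inc}
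\EE_x|Z_\tau-Z_{\tau'}|^2\le C\,\EE_x(\tau-\tau')
\end{equation}
for stopping times $\tau'\le\tau\le T_1$. Taking $\tau'=0$ yields \eqref{l1}.

On the event in \eqref{l2} we have $\tau\ge T_{r/2}$, and $Z_{\cdot\wedge T_1}$ moves by at least $r/2$ within time $t$ after $T_{r/2}$. By the Burkholder-Davis-Gundy inequality for the sixteenth moment, such a move has conditional probability at most $C_rt^8$. Now \eqref{l2} follows from \eqref{l1} applied to $\tau\wedge T_{r/2}$.

For \eqref{l3} let $r_j=2^{-j}r$ and $\tau_j=\tau\wedge T_{r_j}$, so that $\tau_0=\tau$ and $\tau_j\downarrow0$. Since $g$ is locally bounded and $x$ is a Lebesgue point, the $L^d$ norm of $g$ on the ball of radius $s$ about $x$ is $o(s)$. The strong Markov property at $T_{r_{j+1}}$ and \eqref{kry} give
\begin{equation}
\EE_x\int_{\tau_{j+1}}^{\tau_j}g(X_s)\,ds\le\eta(r)\,r_j^2\;\PP_x(\tau>T_{r_{j+1}})
\end{equation}
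uniformly in $j\ge0$. On the last event we have $|Z_{\tau_{j+1}}-Z_{\tau_{j+2}}|\ge r_j/4$. By \eqref{inc} the right-hand side is therefore at most $C\eta(r)\,\EE_x(\tau_{j+1}-\tau_{j+2})$. Summing over $j\ge0$ proves \eqref{l3}. \hfill$\square$

\Gap

5.\ We can now state the result for sequential testing.

\Gap

\textbf{Theorem 5.} \emph{Under {\rm (H)} the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] The signal-to-noise ratio is $\R^n$-increasing.
\item[\rm(ii)] The function $x\mapsto V(\pi,x)$ is decreasing for all $J$, $c_0$, $c_1$ and $\pi$.
\item[\rm(iii)] For all $J$, $c_0$ and $c_1$ we have $D(y)\subseteq D(x)$ whenever $x\preceq y$.
\end{itemize}
The implication from {\rm(iii)} to {\rm(i)} holds without {\rm(H)}.}

\Gap

\textbf{Proof.} 1.\ \emph{Sufficiency}. Assume (i). Keep $\pi_0$ fixed and regard $M$ as a function of $\varphi=(\pi_1,\ldots,\pi_n)\in\R^n_+$. Then $M\in\cC_{\R^n}$. If $\tau$ in \eqref{testos} is restricted to $\{0,h,\ldots,Nh\}$, the infimum equals $v_N$, where
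\begin{equation}
v_0=M\,,\qquad v_{k+1}=M\wedge\big[\,h\,(\pi_0+\varphi_1+\cdots+\varphi_n)+Q_hv_k\,\big]\,.
\end{equation}
By Proposition 3 each $v_k$ belongs to $\cC_{\R^n}$, so $v_N$ is decreasing in $x$. Rounding a bounded stopping time up to the grid and keeping the terminal decision raises the risk by at most $h$. Hence $v_N\to V$ as $h\to0$ and $Nh\to\infty$, which proves (ii). Since $V\le M$, (ii) implies (iii).

\gap

2.\ \emph{A family of problems}. Take $q\in\R^n$ and set $q_0=-(q_1+\cdots+q_n)$. Suppose that $q_0,\ldots,q_n$ are non-zero and $\sum_{i=0}^n|q_i|=1$. Positive multiples of such $q$ are dense in $\R^n$, so it suffices to consider these directions. For $z>0$ and small $c>0$ choose
\begin{equation}
J=\{\,i\mid q_i<0\,\}\,,\qquad c_0=c_1=c\,,\qquad \pi_i=|q_i|+cz\,q_i\,.
\end{equation}
Let $x$ be a Lebesgue point and put $\kappa=\rho^2(q,x)$. We claim that for all sufficiently small $c$,
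\begin{equation} \label{claim}
\pi\in D(x)\;\text{ if }\;z>\kappa/4\,,\qquad \pi\notin D(x)\;\text{ if }\;z<\kappa/4\,.
\end{equation}
This shows that (iii) implies (i). Indeed, if $x\preceq y$ were Lebesgue points with $\rho^2(q,y)<4z<\rho^2(q,x)$, then $\pi$ would lie in $D(y)\setminus D(x)$.

To prove \eqref{claim}, consider the martingales $S=\sum_{i=0}^n\pi_iL^i$ and $Y=\sum_{i=0}^n\mathrm{sign}(q_i)\,\pi_iL^i$. We have $S_0=1$, $Y_0=cz$ and $M(\pi L)=\frac c2(S-|Y|)$. Moreover $d\langle Y\rangle_t=\kappa_t\,dt$, where
\[
\kappa_t=\Big|\sum_{i=1}^n(q_i+cz|q_i|)\,L^i_t\,\rho_i(X_t)\Big|^2.
\]
Let $cz\le r$. On $[0,T_r]$ we have $e^{-r}\le S_t\le e^r$ and $|\kappa_t-\kappa|\le C(r+g(X_t))$. Using \eqref{l3} we obtain for all $\tau\le T_r$ that
\begin{align}
\label{t1} &R(\tau)-M(\pi)=\EE_x\int_0^\tau S_t\,dt-\frac c2\,\EE_x\big(|Y_\tau|-Y_0\big)\,, \\
\label{t2} &\big|\,\EE_x(Y_\tau^2-Y_0^2)-\kappa\,\EE_x\tau\,\big|\le\eta(r)\,\EE_x\tau\,.
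\end{align}
Such $\tau$ may be used in \eqref{testos}, because $R(\tau\wedge t)\to R(\tau)$ as $t\to\infty$.

\gap

3.\ \emph{Stopping}. Let $z>\kappa/4$, let $\tau$ be any bounded stopping time, and put $\tau'=\tau\wedge T_r$. All costs are non-negative, so $R(\tau)\ge R(\tau')-\frac c2e^r\,\PP_x(\tau'=T_r)$. Combining the inequality $|Y|-Y_0\le(Y^2-Y_0^2)/(2Y_0)$ with \eqref{l1}, \eqref{t1} and \eqref{t2}, we find that
\begin{equation}
R(\tau)-M(\pi)\ge\Big[\,e^{-r}-\frac{\kappa+\eta(r)}{4z}-\frac{Cc}{r^2}\,\Big]\,\EE_x\tau'\,.
\end{equation}
The bracket is positive if first $r$ and then $c$ is taken small. Hence $\pi\in D(x)$.

\gap

4.\ \emph{Continuation}. Let $z<z'<\kappa/4$, and let $\tau$ be the minimum of $T_r$ and the first time at which $|Y|=cz'$. The quantity
\begin{equation}
|Y_\tau|-Y_0-\frac{Y_\tau^2-Y_0^2}{c(z+z')}=\frac{(|Y_\tau|-cz)(cz'-|Y_\tau|)}{c(z+z')}
\end{equation}
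is at least $-cz$, and it vanishes unless $\tau=T_r$. By \eqref{l1}, \eqref{t1} and \eqref{t2},
\begin{equation}
R(\tau)-M(\pi)\le\Big[\,e^r-\frac{\kappa-\eta(r)}{2(z+z')}+\frac{Cc^2z}{r^2}\,\Big]\,\EE_x\tau\,.
\end{equation}
Since $2(z+z')<\kappa$ and $\EE_x\tau>0$, this is negative if first $r$ and then $c$ is taken small. Hence $\pi\notin D(x)$, and \eqref{claim} is proved. \hfill$\square$

\section{Quickest detection: Problem formulation}

This section describes the detection problem in which the new drift is one of $\mu_1,\ldots,\mu_n$ and the observer does not know which. The assumptions on \eqref{sde} remain in force.

\gap

1.\ Let $(\theta,\xi)$ be an unobservable pair with a prior law $\Pi$ on $[0,\infty)\times\{1,\ldots,n\}$. The process $X$ starts at $x$, has drift $\mu_0$ before time $\theta$, and has drift $\mu_\xi$ afterwards. Given $(\theta,\xi)=(s,i)$, its law on $\cF_t$ has density $L^i_t/L^i_{s\wedge t}$ with respect to $\PP_x$. Denote the joint law by $\PP_{\Pi,x}$.

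A \emph{delay penalty} is a continuous increasing function $f$ on $[0,\infty)$ with $f(0)=0$. For a horizon $T\in(0,\infty]$ the minimal risk over finite stopping times is
\begin{equation} \label{qd}
V_\Pi(x)=\inf_{\tau\le T}\Big[\,\PP_{\Pi,x}(\tau<\theta)+\EE_{\Pi,x}\,f\big((\tau-\theta)^+\big)\Big]\,.
\end{equation}
The law of $X$ before the change is $\PP_x$. Writing $\bar F(t)=\Pi(\theta>t)$, we therefore have
\begin{equation} \label{fa}
\PP_{\Pi,x}(\tau<\theta)=\EE_x\bar F(\tau)\,.
\end{equation}

\gap

2.\ The \emph{standard problem} has $T=\infty$, $f(t)=ct$ with $c>0$, and
\begin{equation} \label{prior}
\Pi(\theta=0,\xi=i)=\frac{\varphi_i}{1+\sum_l\varphi_l}\,,\qquad \Pi(\theta\in dt,\xi=i)=\frac{p_i\,\lambda e^{-\lambda t}\,dt}{1+\sum_l\varphi_l}\quad(t>0)\,.
\end{equation}
Here $\varphi\in\R^n_+$, $\lambda>0$, and $p$ belongs to the set $\Delta$ of probability vectors in $\R^n$. For $d=n=1$ this is the problem treated in \cite{EP}. Define
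\begin{equation} \label{Phi}
\varPhi^i_t=e^{\lambda t}L^i_t\Big(\varphi_i+\lambda p_i\int_0^t\frac{ds}{e^{\lambda s}L^i_s}\Big)\,,\qquad S_t=\sum_{i=1}^n\varPhi^i_t\,.
\end{equation}
Under $\PP_x$, It\^o's formula gives
\begin{equation} \label{dS}
dS_t=\lambda(1+S_t)\,dt+\sum_{i=1}^n\varPhi^i_t\,\rho_i(X_t)\cdot dB_t\,.
\end{equation}
We change measure as in \cite{JP-1}, using \eqref{fa} and $(\tau-\theta)^+=\int_0^\infty1_{\{\theta\le t<\tau\}}\,dt$. This shows that the risk of $\tau$ equals
\begin{equation} \label{Rhat}
\frac{1+c\,\hat R(\tau)}{1+\sum_l\varphi_l}\,,\qquad\text{where}\quad\hat R(\tau)=\EE_x\int_0^\tau e^{-\lambda t}\Big(S_t-\frac\lambda c\Big)\,dt\,.
\end{equation}
Note that $\hat R(\tau\wedge t)\to\hat R(\tau)$ as $t\to\infty$, and that for $\tau'\le\tau$ we have
\begin{equation} \label{gain}
\hat R(\tau)\ge\hat R(\tau')-c^{-1}\,\PP_x(\tau>\tau')\,.
\end{equation}

\gap

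3.\ Set $\hat V(\varphi,x)=\inf_\tau\hat R(\tau)\le0$. Immediate stopping is optimal exactly when $\hat V(\varphi,x)=0$. Being an infimum of increasing affine functions of $\varphi$, the function $\hat V(\,\cdot\,,x)$ is increasing and upper semicontinuous. For $q\in\Delta$ we thus have $\hat V(sq,x)=0$ if and only if $s\ge b(q,x)$, where
\begin{equation} \label{b}
b(q,x)=\inf\{\,s\ge0\mid\hat V(sq,x)=0\,\}
\end{equation}
is the \emph{optimal stopping boundary}. The sign of the integrand in \eqref{Rhat} shows that $b\ge\lambda/c$. When $n=1$ we simply write $b(x)$.

\section{Quickest detection: Proof of the GS equivalence}

In this section we show that monotonicity of the boundary \eqref{b} is decided by the directions in $\R^n_+$ alone.

\gap

1.\ Consider first the case $d=1$ with $\rho_1=1$ and $\rho_2(x)=2+\tanh x$. This ratio is $\R^2_+$-increasing but not $\R^2$-increasing. By Theorem 5 there are testing problems in which a larger starting point has a larger risk. So one cannot argue that a larger starting point is more informative for every purpose. What distinguishes detection is that, once the change has occurred, waiting is costly under \emph{every} new drift. This gives \eqref{c3} and allows us to use \eqref{min} with $K=\R^n_+$.

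\Gap

\textbf{Theorem 6.} \emph{Under {\rm(H)} the following statements are equivalent:
\begin{itemize}
\item[\rm(i)] The signal-to-noise ratio is $\R^n_+$-increasing.
\item[\rm(ii)] The function $x\mapsto V_\Pi(x)$ is decreasing for every prior, delay penalty and horizon.
\item[\rm(iii)] The function $x\mapsto b(q,x)$ is increasing for all $\lambda,c>0$ and all $p,q\in\Delta$.
\item[\rm(iv)] For some $\lambda>0$ and every $p\in\Delta$ there are arbitrarily large $c$ for which $x\mapsto b(p,x)$ is increasing.
\end{itemize}
Moreover, with or without {\rm(H)}, for all $\lambda>0$ and $p\in\Delta$ and at every Lebesgue point $x$ we have}
\begin{equation} \label{exp}
b(p,x)=\frac\lambda c+\frac{\lambda\,\rho^2(p,x)}{2c^2}+o(c^{-2})\qquad(c\to\infty)\,.
\end{equation}

\gap

\textbf{Proof.} Statement (ii) and \eqref{Rhat} show that $\hat V$ is decreasing in $x$. Since $\hat V\le0$, this gives (iii). Clearly (iii) implies (iv), and (iv) together with \eqref{exp} implies (i). It remains to show that (i) implies (ii), and to prove \eqref{exp}.

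\gap

\emph{Part I}: We assume (i) and prove (ii).

\gap

1.\ \emph{Finitely many atoms}. Let $T<\infty$ and let $\Pi$ have masses $w_k$ at the points $(s_k,i_k)$ for $1\le k\le N$. In this step we allow $\bar F$ in \eqref{fa} to be any bounded decreasing function, not necessarily related to $\Pi$. Define
\begin{equation}
\Psi^k_t=w_k\,L^{i_k}_t/L^{i_k}_{s_k\wedge t}\,,\qquad M(t,\psi)=\bar F(t)+\sum_{k=1}^Nf\big((t-s_k)^+\big)\,\psi_k\,.
\end{equation}
The risk of $\tau\le T$ is then $\EE_xM(\tau,\Psi_\tau)$.

Take a partition $0=t_0<\cdots<t_\ell=T$ which contains every $s_k<T$. Between $t_j$ and $t_{j+1}$ the process $(\Psi,X)$ has a transition operator $Q^{(j)}$ of the form \eqref{Q}. It belongs to the list of $N$ drifts whose $k$-th entry is $\mu_{i_k}$ if $s_k\le t_j$ and $\mu_0$ otherwise. This list satisfies (H). Its signal-to-noise ratio is $\R^N_+$-increasing, because each direction in $\R^N_+$ gives a non-negative combination of $\rho_1,\ldots,\rho_n$. By Proposition 3 the operator $Q^{(j)}$ preserves $\cC_{\R^N_+}$.

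Since $\Psi$ is a martingale and $M(t,\cdot\,)$ is affine, backward induction shows that the minimal risk over stopping times with values in the partition is $M(0,w)+v_0(w,x)$, where
\begin{equation} \label{rec}
v_\ell=0\,,\qquad v_j=0\wedge\big[\,M(t_{j+1},\cdot\,)-M(t_j,\cdot\,)+Q^{(j)}v_{j+1}\,\big]\,.
\end{equation}
The function $M(t_{j+1},\cdot\,)-M(t_j,\cdot\,)$ is affine with gradient in $\R^N_+$, because $f$ is increasing. By \eqref{min} every $v_j$ therefore belongs to $\cC_{\R^N_+}$. In particular $v_0$ is decreasing in $x$.

Let $h$ be the mesh of the partition and let $\omega_f$ be the modulus of continuity of $f$ on $[0,T]$. Rounding $\tau\le T$ up to the partition does not increase $\bar F(\tau)$, and it raises the delay term by at most $\omega_f(h)$. Letting $h\to0$ shows that the minimal risk over all $\tau\le T$ is decreasing in $x$.

\gap

2.\ \emph{General priors and horizons}. Let $\Pi$ be arbitrary and $T<\infty$. We keep the false alarm term \eqref{fa} unchanged. In the delay term we replace the change time $s$ by $s_h=(h\lceil s/h\rceil)\wedge T$, so that step 1 applies. Uniformly in $\tau\le T$, this alters the risk by at most
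\begin{equation}
\omega_f(h)+f(T)\int\EE_x\big|\,L^i_T/L^i_{s\wedge T}-L^i_T/L^i_{s_h}\big|\;\Pi(ds,di)\,.
\end{equation}
This bound tends to zero as $h\downarrow0$, by Scheff\'e's lemma and dominated convergence. Hence (ii) holds for $T<\infty$. Finally, replacing $\tau$ by $\tau\wedge T$ raises the risk by at most $\bar F(T)$. The finite horizon values thus converge to the infinite horizon value, and (ii) follows in general.

\gap

\emph{Part II}: We prove \eqref{exp}.

\gap

3.\ \emph{A quadratic test function}. Put $\eps=\lambda/c$ and $\kappa=\rho^2(p,x)$. We have to show that
\begin{equation} \label{goal}
\eps^{-2}\big(b(p,x)-\eps\big)\to\kappa/(2\lambda)\qquad(\eps\downarrow0)\,.
\end{equation}
Let $\varphi=sp$ with $s>0$. By \eqref{Phi}, on $[0,T_r]$ each $\varPhi^i_t$ lies between $e^{-2r}$ and $e^{2r}$ times $p_i\,((1+s)e^{\lambda t}-1)$. Hence on this interval
\begin{equation} \label{Slow}
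S_t\ge\lambda t/8\qquad\text{and}\qquad|\varPhi_t/S_t-p|\le Cr\,.
\end{equation}
By \eqref{dS} we have $d\langle S\rangle_t=S_t^2\kappa_t\,dt$ with $\kappa_t=\rho^2(\varPhi_t/S_t,X_t)$. It follows from \eqref{Slow} that $|\kappa_t-\kappa|\le C(r+g(X_t))$ on $[0,T_r]$. Thus \eqref{l3} yields
\begin{equation} \label{kap}
\EE_x\int_0^\tau|\kappa_t-\kappa|\,dt\le\eta(r)\,\EE_x\tau
\end{equation}
for all $\tau\le T_r$, uniformly in $s$.

For $\beta>\eps$ let $u(y)=-((\beta-y)^+)^2/(2\lambda)$. This function is $C^1$ and piecewise $C^2$, so It\^o's formula applies to $e^{-\lambda t}u(S_t)$. For bounded $\tau\le T_r$ it gives
\begin{equation} \label{ito}
\hat R(\tau)=u(s)-\EE_x\big[e^{-\lambda\tau}u(S_\tau)\big]+\EE_x\int_0^\tau e^{-\lambda t}H_t\,dt
\end{equation}
where
\begin{equation} \label{H}
H_t=\beta-\eps+(S_t-\beta)^++\Big(\frac{\beta^2-S_t^2}2-\frac{S_t^2\,\kappa_t}{2\lambda}\Big)1_{\{S_t<\beta\}}\,.
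\end{equation}

\gap

4.\ \emph{Upper bound}. Let $z>\kappa/(2\lambda)$ and take $s=\beta=\eps+z\eps^2$. Given any stopping time $\tau$, put $t_0=\eps^{1/4}$ and $\tau'=\tau\wedge T_r\wedge t_0$. Since $u(s)=0$ and $u\le0$, we see from \eqref{kap}--\eqref{H} that
\begin{equation}
\hat R(\tau')\ge\Big[e^{-\lambda t_0}z\eps^2-\beta^2\,\frac{\kappa+\eta(r)}{2\lambda}\Big]\EE_x\tau'+\EE_x\int_0^{\tau'}e^{-\lambda t}(S_t-\beta)^+\,dt\,.
\end{equation}
On $\{\tau'=t_0\}$ the last integral is, by \eqref{Slow}, at least
\[
\int_0^{t_0}e^{-\lambda t}(\lambda t/8-\beta)^+\,dt\sim\lambda\sqrt\eps/16\,.
\]
For small $\eps$ this exceeds $1/c=\eps/\lambda$. Moreover, \eqref{l2} gives $\PP_x(\tau>\tau')\le\PP_x(\tau'=t_0)+C_r\,\eps^2\,\EE_x\tau'$. Inserting these facts in \eqref{gain} we obtain
\begin{equation}
\hat R(\tau)\ge\eps^2\Big[\,z-\frac{\kappa+\eta(r)}{2\lambda}-o(1)\Big]\EE_x\tau'\,,
\end{equation}
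where $o(1)$ refers to $\eps\downarrow0$ with $r$ fixed and does not depend on $\tau$. The bracket is positive if first $r$ and then $\eps$ is taken small. Hence $\hat V(sp,x)=0$, that is, $b(p,x)\le\eps+z\eps^2$ for all small $\eps$. Since $b\ge\eps$, this already proves \eqref{goal} when $\kappa=0$.

\gap

5.\ \emph{Lower bound}. Let $0<z<z'<\kappa/(2\lambda)$ and take $s=\eps+z\eps^2$ and $\beta=\eps+z'\eps^2$. For fixed $r$ and small $\eps$, the point $s$ lies in the interval $((1-r^2)\beta,\beta)$, at distance at least $r^2\eps/2$ from its lower end. Let $\tau$ be the minimum of $T_r$, the constant $r$, and the exit time of $S$ from this interval.

Up to $\tau$ the drift of $S$ is at least $\lambda$, and $d\langle S\rangle_t\le C\eps^2\,dt$. Hence $\exp(-2\lambda S_{t\wedge\tau}/(C\eps^2))$ is a supermartingale. The probability that $S_\tau$ is the lower end is therefore at most $\exp(-\lambda r^2/(C\eps))=o(\eps^4)$.

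Next, $-u(S_\tau)\le r^4\beta^2/(2\lambda)$, and $u$ vanishes at the upper end. By \eqref{l1} and Markov's inequality, $\PP_x(\tau=T_r\wedge r)\le Cr^{-2}\,\EE_x\tau$. It follows that
\begin{equation}
-\EE_x\big[e^{-\lambda\tau}u(S_\tau)\big]\le o(\eps^4)+Cr^2\beta^2\,\EE_x\tau\,.
\end{equation}
Finally, $(\beta^2-S_t^2)/2\le r^2\beta^2$ for $t<\tau$. From \eqref{kap}--\eqref{H} we now get
\begin{align}
\hat R(\tau)\le{}&-\frac{(z'-z)^2}{2\lambda}\,\eps^4+o(\eps^4) \\ \notag
&+\Big[\,z'\eps^2+Cr^2\beta^2-e^{-\lambda r}(1-r^2)^2\beta^2\,\frac{\kappa-\eta(r)}{2\lambda}\,\Big]\EE_x\tau\,.
\end{align}
The bracket is negative if first $r$ and then $\eps$ is taken small. Thus $\hat V(sp,x)<0$, and so $b(p,x)\ge\eps+z\eps^2$ for all small $\eps$. This proves \eqref{goal} and the theorem. \hfill$\square$

\Gap

\textbf{Remark 7 (Infinitely many new drifts).} Let $\mu_e(x)$ be jointly measurable, where $e$ ranges over an arbitrary measurable space $E$. Suppose that every finite subfamily, together with $\mu_0$ and $\sigma$, satisfies the assumptions on \eqref{sde}, (H) and (i). Then (ii) holds for every prior on $[0,\infty)\times E$.

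Only step 2 needs a change. Fix $x\preceq y$ and $T<\infty$. Map $(s,e)$ to the triple formed by $s\wedge T$ and the two densities $L^e_T/L^e_{s\wedge T}$ in $L^1(\PP_x)$ and $L^1(\PP_y)$. Stochastic integrals can be chosen measurably in a parameter, so this is a bounded measurable map into a separable Banach space. We can therefore split $[0,\infty)\times E$ into one set of arbitrarily small prior mass and finitely many sets on which the map has arbitrarily small oscillation. Moving the mass of each set to one of its points alters the delay term by an arbitrarily small amount, uniformly in $\tau\le T$ and for both starting points. Step 1 then gives $V_\Pi(x)\ge V_\Pi(y)$.

\section{Two counterexamples}

This section shows that two natural extensions of Theorems 5 and 6 are false. Throughout, $h$ is a smooth increasing function on $\R$ which equals $0$ on $(-\infty,0]$, is positive on $(0,\infty)$, and equals $1$ on $[1,\infty)$.

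\gap

1.\ In view of Theorem 6, one might expect an $\R^n_+$-increasing ratio to suffice for testing $\mu_0$ against $\{\mu_1,\ldots,\mu_n\}$. It does not, because an intermediate drift prolongs the test. The lower bounds below are information inequalities of the kind used in \cite{Ho}.

\Gap

\textbf{Example 8.} \emph{Let $d=1$, $\sigma=1$, $\mu_0=1$, $\mu_1=1+h/2$, $\mu_2=2$ and $J=\{0\}$, so that the signal-to-noise ratio is $\R^2_+$-increasing. Then there are costs $c_0,c_1$ and points $x<y$ such that $D(y)\not\subseteq D(x)$.}

\Gap

\textbf{Proof.} For $N\ge11$ let $\pi$ be proportional to $(1/N,1,3/N)$, and take $c_0=5Ne^N$ and $c_1=3N$. The better immediate decision is to accept $H_0$. For a test $(\tau,G)$ put $\alpha_i=\PP^i_x(G)$. Its risk minus $M(\pi)$ is a positive multiple of
\begin{equation} \label{ex}
{\cal E}=\frac1N\,\EE^0_x\tau+5e^N\alpha_0+\EE^1_x\tau-3N\alpha_1+\frac3N\big(\EE^2_x\tau-3N\alpha_2\big)\,.
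\end{equation}

\gap

1.\ Let $x\ge5$ and let $\tau$ be bounded. The relative entropy of $\PP^i_x$ with respect to $\PP^l_x$ on $\cF_\tau$ is at least $z\alpha_i-\log\EE^l_x\,e^{z1_G}$ for every $z\in\R$. Hence
\begin{equation} \label{kl}
\frac12\,\EE^i_x\int_0^\tau(\mu_i-\mu_l)^2(X_t)\,dt\ge z\alpha_i-(e^z-1)\,\alpha_l\,.
\end{equation}
Under $\PP^1_x$ the drift is at least $1$. To reach the level $1$ the driving Brownian motion must therefore fall by at least $x-1\ge4$, and this happens by time $\tau$ with probability at most $\EE^1_x\tau/16$. The mean time spent below $1$ afterwards is at most $\int_0^\infty\PP(t+B_t<0)\,dt=1/2$. For $(i,l)=(1,2)$ the left-hand side of \eqref{kl} is thus at most $(\frac18+\frac1{64})\,\EE^1_x\tau\le\frac17\,\EE^1_x\tau$.

Taking $(i,l,z)$ equal to $(2,0,N)$, $(1,0,N)$ and $(1,2,-3)$ in \eqref{kl}, we get
\begin{equation}
\EE^2_x\tau\ge2N\alpha_2-2e^N\alpha_0\,,\quad\EE^1_x\tau\ge8N\alpha_1-8e^N\alpha_0\,,\quad\EE^1_x\tau\ge6\alpha_2-21\alpha_1\,.
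\end{equation}
Inserting the first bound and the average of the other two in \eqref{ex} gives
\[
{\cal E}\ge(1-6/N)\,e^N\alpha_0+(N-11)\,\alpha_1\ge0\,.
\]
Thus $\pi\in D(x)$ for all $x\ge5$.

\gap

2.\ Replace $h$ by $0$ for the moment, so that $\mu_1=\mu_0$. Stop when the likelihood ratio $L^2$ leaves $(1/2,Ne^N)$, and reject $H_0$ at the upper end. Then $\alpha_2\ge1/2$ and $\alpha_0\le1/(Ne^N)$. Wald's identity for $\log L^2$ gives $\EE^0_x\tau=\EE^1_x\tau\le2\log2$ and $\EE^2_x\tau\le2\alpha_2(N+\log N)$. Therefore
\[
\limsup_{N\to\infty}\,{\cal E}\le2\log2-3/2<0\,.
\]
Fix $N$ with ${\cal E}<0$, and truncate the test at a deterministic time large enough to keep ${\cal E}<0$. The truncated test is a functional of $X-x$. In the original model, the probability that $X$ reaches $0$ before the truncation time tends to zero as $x\to-\infty$, under each drift. Hence $\pi\notin D(x)$ for all sufficiently negative $x$. \hfill$\square$

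\Gap

Theorem 5 characterises monotonicity for all sets $J$ at once. We have not found an exact criterion for one prescribed $J$ when $n\ge2$, and Example 8 excludes the obvious candidate.

\gap

2.\ We next show that (H3) cannot be omitted from Theorem 5 or Theorem 6. Nor can it be replaced by stochastic monotonicity under the new drift.

\Gap

\textbf{Example 9.} \emph{Let $d=m=2$ and $n=1$, let $\sigma$ be the identity matrix, and for $N>0$ let}
\begin{equation}
\mu_0(x)=\big(-\tfrac12+Nh(x_1)\,,\,0\big)\,,\qquad\mu_1(x)=\big(-\tfrac12+2Nh(x_1)+h(x_2)\,,\,0\big)\,.
\end{equation}
\emph{Both drifts and the signal-to-noise ratio $Nh(x_1)+h(x_2)$ are smooth, bounded and increasing in both variables. Nevertheless, for suitable $N$, $\lambda$ and $c$ the function $x_2\mapsto b(-1,x_2)$ is not increasing, and for suitable $N$ statement {\rm(iii)} of Theorem 5 fails.}

\Gap

\textbf{Proof.} In steps 1--3 we take $c=1$, $\varphi=3/5$ and $x=(-1,x_2)$.

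\gap

1.\ \emph{Stopping for large $x_2$}. Let $x_2>1$, and let $\zeta$ be the first time at which $X^1\in\{-6,0\}$ or $X^2=1$. Up to $\zeta$ we have $L^1_t=\exp(X^1_t+1)\ge e^{-5}$. The function $F(y)=e^y(y-1)+1$ is non-negative and satisfies $F(0)=0$, $F(1)=1$, $F(-5)>10/11$ and $F''-F'=e^y$. For any stopping time $\tau$ and $\tau'=\tau\wedge\zeta$, It\^o's formula gives
\begin{equation}
\frac{11}{20}\,\EE_x\int_0^{\tau'}L^1_t\,dt=\frac{11}{10}\,\EE_xF(X^1_{\tau'}+1)\ge\PP_x\big(X^1_{\tau'}\in\{-6,0\}\big)\,.
\end{equation}
Since $X^2$ is a Brownian motion, $\PP_x(X^2_{\tau'}=1)\le\EE_x\tau'/(x_2-1)^2$. Consequently
\begin{equation} \label{e1}
\EE_x\int_0^{\tau'}\big(\tfrac35L^1_t-\lambda\big)\,dt-\PP_x(\tau'=\zeta)\ge\Big[\frac{e^{-5}}{20}-\lambda-\frac1{(x_2-1)^2}\Big]\EE_x\tau'\,.
\end{equation}
By \eqref{Phi} and \eqref{gain} the left-hand side is a lower bound for $\hat R(\tau)$. Hence, if $\lambda<e^{-5}/20$, then $b(-1,x_2)\le3/5$ for all large $x_2$, whatever the value of $N$.

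\gap

2.\ \emph{A reduced model}. Consider $X^1$ alone, with $h(x_2)$ replaced by $0$, and start it at $0$. Fix $t_1\in(0,1)$. We claim that $X^1\ge1$ on $[t_1,\infty)$ with probability tending to one as $N\to\infty$, uniformly in the change time. Indeed, $X^1_t\ge B^1_t-t/2$, so $X^1$ reaches a sufficiently small level $y>0$ before $t_1/2$ with probability as close to one as we wish. From then on its drift is at least $Nh(y/2)-1/2$ for as long as it stays above $y/2$. This lower bound tends to infinity, and the claim follows.

Let $\tau_1$ be the first time $(j+1)t_1$ with $j\ge1$ at which $X^1_{(j+1)t_1}-X^1_{jt_1}>3Nt_1/2$, truncated at $1/t_1$. Above the level $1$ the two drifts are $N-1/2$ and $2N-1/2$. With probability tending to one we therefore have $\theta\wedge t_1^{-1}\le\tau_1\le\theta+2t_1$. The risk of $\tau_1$ is thus at most $e^{-\lambda/t_1}+2t_1+o(1)$ as $N\to\infty$, uniformly in the prior mass at $\theta=0$. Given $\lambda$ and $\eta>0$, we can choose $t_1$ and $N$ so that this risk is at most $\eta$.

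\gap

3.\ \emph{Continuation for very negative $x_2$}. Start the reduced model at $-1$. Let $\tau_0$ be the exit time from $(-1-\gamma,0)$ and let $A=\{X^1_{\tau_0}=0\}$. Up to $\tau_0$ the process is a Brownian motion with drift $-1/2$, and $L^1=1$. Hence
\begin{equation}
\PP(A)=\frac{1-e^{-\gamma}}{e-e^{-\gamma}}\,,\qquad\EE\tau_0=2\big(\gamma-(1+\gamma)\,\PP(A)\big)\,.
\end{equation}
As $\gamma\downarrow0$ the ratio $\EE\tau_0/\PP(A)$ tends to $2(e-2)<5/3$. Fix $\gamma>0$ such that
\begin{equation} \label{e2}
\tfrac35\,\EE\tau_0<\PP(A)\,.
\end{equation}
Let $\tau$ stop at $\tau_0$ on $A^c$, and let it apply the rule $\tau_1$ from time $\tau_0$ onwards on $A$. For $t\le\tau_0$ we have $e^{-\lambda t}(1+S_t)=8/5$, and so $e^{-\lambda t}S_t\le3/5+\lambda t$. The strong Markov property and \eqref{Rhat} yield
\begin{equation}
\hat R(\tau)\le\tfrac35\,\EE\tau_0+\tfrac\lambda2\,\EE\tau_0^2-\EE\big[e^{-\lambda\tau_0}1_A\big]+\tfrac85\,\eta\,.
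\end{equation}
By \eqref{e2} this is negative if first $\lambda<e^{-5}/20$ and then $\eta$ is taken small. It remains negative when $\tau$ is truncated at a large deterministic time.

Now use the truncated rule in the planar model. As $x_2\to-\infty$, the probability that $X^2$ reaches $0$ before the truncation time tends to zero. The risk therefore converges to its value in the reduced model. Thus $b(-1,x_2)>3/5$ for all sufficiently negative $x_2$. Together with step 1 this proves the first assertion.

\gap

4.\ \emph{Testing}. Take $J=\{0\}$, $c_0=c_1=c$ and $\pi_1/\pi_0=3c/5\ge e^5$. By \eqref{testos},
\begin{equation} \label{e3}
\frac{R(\tau)-M(\pi)}{c\,\pi_0}=\EE_x\Big[\int_0^\tau\Big(\frac1c+\frac35L^1_t\Big)dt-\Big(1-\frac{3c}5L^1_\tau\Big)^{\!+}\,\Big]\,.
\end{equation}
The positive part is at most $1$, and for $x_2>1$ it vanishes on $\{\tau\le\zeta\}$. Hence \eqref{e1} with $\lambda=0$ shows that $\pi\in D(-1,x_2)$ for all large $x_2$.

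In the reduced model, stop at $\tau_0$ and reject $H_0$ on $A^c$. On $A$, observe for a further time $2t_1$, and reject $H_0$ if the increment of $X^1$ over the second half of this period exceeds $3Nt_1/2$. By step 2 the error probabilities on $A$ tend to zero as $N\to\infty$. The risk of this test minus $M(\pi)$, divided by $c\,\pi_0$, then has limit at most
\[
\big(\tfrac1c+\tfrac35\big)\big(\EE\tau_0+2t_1\big)-\PP(A)\,.
\]
By \eqref{e2} this is negative for large $c$ and small $t_1$. Fix such $c$ and $t_1$, then fix a large $N$, and truncate as in step 3. We obtain $\pi\notin D(-1,x_2)$ for all sufficiently negative $x_2$, which proves the second assertion. \hfill$\square$

\begin{thebibliography}{99}

\setlength{\itemsep}{3pt}

\bibitem{AS} \textsc{Arlotto, A. \emph{and} Scarsini, M.} (2009). Hessian orders and multinormal distributions. \emph{J. Multivariate Anal.} 100 (2324--2330).

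\bibitem{AJO} \textsc{Assing, S., Jacka, S. \emph{and} Ocejo, A.} (2014). Monotonicity of the value function for a two-dimensional optimal stopping problem. \emph{Ann. Appl. Probab.} 24 (1554--1584).

\bibitem{CW} \textsc{Chen, M.-F. \emph{and} Wang, F.-Y.} (1993). On order-preservation and positive correlations for multidimensional diffusion processes. \emph{Probab. Theory Related Fields} 95 (421--428).

\bibitem{EV} \textsc{Ekstr\"om, E. \emph{and} Vaicenavicius, J.} (2017). Monotonicity and robustness in Wiener disorder detection. arXiv:1710.10821.

\bibitem{EW} \textsc{Ekstr\"om, E. \emph{and} Wang, Y.} (2020). Multi-dimensional sequential testing and detection. arXiv:2009.02226.

\bibitem{EP} \textsc{Ernst, P. A. \emph{and} Peskir, G.} (2024). The Gapeev-Shiryaev conjecture. arXiv:2405.01685.

\bibitem{GS-1} \textsc{Gapeev, P. V. \emph{and} Shiryaev, A. N.} (2011). On the sequential testing problem for some diffusion processes. \emph{Stochastics} 83 (519--535).

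\bibitem{GS-2} \textsc{Gapeev, P. V. \emph{and} Shiryaev, A. N.} (2013). Bayesian quickest detection problems for some diffusion processes. \emph{Adv. in Appl. Probab.} 45 (164--185).

\bibitem{HP} \textsc{Herbst, I. \emph{and} Pitt, L.} (1991). Diffusion equation techniques in stochastic monotonicity and positive correlations. \emph{Probab. Theory Related Fields} 87 (275--312).

\bibitem{Ho} \textsc{Hoeffding, W.} (1960). Lower bounds for the expected sample size and the average risk of a sequential procedure. \emph{Ann. Math. Statist.} 31 (352--368).

\bibitem{JP-1} \textsc{Johnson, P. \emph{and} Peskir, G.} (2017). Quickest detection problems for Bessel processes. \emph{Ann. Appl. Probab.} 27 (1003--1056).

\bibitem{JP-2} \textsc{Johnson, P. \emph{and} Peskir, G.} (2018). Sequential testing problems for Bessel processes. \emph{Trans. Amer. Math. Soc.} 370 (2085--2113).

\bibitem{Kr} \textsc{Krylov, N. V.} (1980). \emph{Controlled Diffusion Processes}. Springer.

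\bibitem{Ku} \textsc{Kunita, H.} (1990). \emph{Stochastic Flows and Stochastic Differential Equations}. Cambridge University Press.

\bibitem{LT} \textsc{Lamberton, D. \emph{and} Terenzi, G.} (2019). Properties of the American price function in the Heston-type models. arXiv:1904.01653.

\bibitem{Pe} \textsc{Peskir, G.} (2019). Continuity of the optimal stopping boundary for two-dimensional diffusions. \emph{Ann. Appl. Probab.} 29 (505--530).

\bibitem{SV} \textsc{Stroock, D. W. \emph{and} Varadhan, S. R. S.} (1979). \emph{Multidimensional Diffusion Processes}. Springer.

\bibitem{To} \textsc{Touzi, N.} (1999). American options exercise boundary when the volatility changes randomly. \emph{Appl. Math. Optim.} 39 (411--422).

\end{thebibliography}

\end{document}
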